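\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathbb G}
\newcommand{\Sp}{\mathbb S}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Bernstein problem for symmetric minimizers]{The Bernstein problem for symmetric perimeter minimizers in higher Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 49Q20, 53A10}
\keywords{Heisenberg group, Bernstein problem, Grushin space, minimal cones, Simons identity}

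\begin{document}

\begin{abstract}
We classify the entire perimeter minimizers of the Heisenberg groups $\HH^2$, $\HH^3$ and $\HH^4$ that are invariant under a Lagrangian subgroup, with no assumption on regularity or growth. Up to isometries and dilations there are three boundaries: a vertical hyperplane, the hyperbolic paraboloid, and the intrinsic graph of Giovannardi and Verzellesi. For generalized $t$-subgraphs the classification holds up to $\HH^7$ and fails in $\HH^8$. We also show that a minimizer in $\HH^2$ that is invariant under the rotations $z\mapsto e^{i\theta}z$ has $C^2$ boundary, and is a half-space if it is entire. The main step is a Simons-type rigidity theorem for cones.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In Euclidean space, the Bernstein problem and the regularity problem for perimeter minimizers have a common solution. A monotonicity formula reduces both to cones, and Simons' theorem \cite{Simons} classifies the cones. Neither tool is available in general in the Heisenberg groups $\HH^n$. In this paper we obtain both for two classes of symmetric sets, and we carry the argument through to a complete list of entire minimizers.

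In $\HH^1$, stationary surfaces of class $C^2$ are ruled by horizontal lines, and this leads to a classification of the stable ones \cite{CHMY,BSV,DGNP,HRR}. Entire stable intrinsic graphs are vertical planes if they are of class $C^2$ \cite{BSV}, of class $C^1$ \cite{GR}, or locally Lipschitz. The last result is due to Nicolussi and Serra Cassano \cite{NSC} and is our starting point; see \cite{NSV,Young} for later work. They close their introduction by asking what happens when the a priori regularity is dropped, and by recalling that a regularity theorem for minimizers is missing.

For $n\ge2$ there are no rulings and much less is known. Lifting Euclidean examples gives non-flat minimizing intrinsic graphs for $n\ge5$ \cite{BSV}. Giovannardi, Pinamonti and Verzellesi \cite{GPV} proved a rigidity theorem for smooth stable non-characteristic hypersurfaces of $\HH^2$, under three pointwise conditions on the curvature and an area bound. Recently, Giovannardi and Verzellesi \cite[Theorem 1.2]{GV} found, for every $n\ge2$, a solution $U\in C^\infty(\R^n)$ of
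\begin{equation}\label{eq:pde}
\dv\frac{Df}{\sqrt{|Df|^2+4|x|^2}}=0
\end{equation}
with $\de_{x_1}U\ge1$. The hypersurface $\{t=\la x,y\ra+U(x)\}$ is then an entire minimizing intrinsic graph which is not a hyperplane. This settled the remaining cases $n=2,3,4$ of the Bernstein conjecture in the negative. It leaves open the question of what the entire minimizers are. We fix one such function $U$ for each $n$.

We call a set $E\subset\HH^n$ \emph{Lagrangian invariant} if it is invariant under left translation by the subgroup $\{(0,y,0):y\in\R^n\}$. We call it \emph{circular} if it is invariant under the one-parameter group $(z,t)\mapsto(e^{i\theta}z,t)$, where $z=x+iy$. We call it a \emph{$t$-subgraph} if $E=\{t<f(x,y)\}$ for a measurable $f$ with values in $[-\infty,+\infty]$. It is \emph{nontrivial} if neither $E$ nor its complement is negligible.

\begin{theorem}\label{thm:A}
Let $E\subset\HH^n$ be a nontrivial Lagrangian invariant entire perimeter minimizer. Assume that $2\le n\le4$, or that $2\le n\le7$ and $E$ is a $t$-subgraph. Then $\de E$ is one of the following:
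\begin{enumerate}
\item a vertical hyperplane $\{\la x,e\ra=c\}$;
\item a hyperbolic paraboloid $\{t=\la x,y\ra+c\}$;
\item a graph $\{t=\la x,y\ra+\lambda^2U(Ox/\lambda)+c\}$, with $\lambda>0$ and $O\in O(n)$.
\end{enumerate}
\end{theorem}

So the counterexample of \cite{GV} is the only one with its translation symmetry. In $\HH^2$, a single rotational symmetry is enough to solve both the regularity problem and the Bernstein problem.

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item If a circular set $E\subset\HH^2$ minimizes the perimeter in a circular open set $\Omega$, then $\de E\cap\Omega$ is a Euclidean $C^2$ hypersurface, smooth away from the $t$-axis.
\item A nontrivial circular entire minimizer in $\HH^2$ is bounded by a hyperplane $\{t=c\}$. The same holds in $\HH^3$ for $t$-subgraphs.
\end{enumerate}
\end{theorem}

For $t$-subgraphs the ranges of dimensions in both theorems are optimal, see Section~\ref{sec:ex}. Under the scale invariant growth condition there is no restriction on the dimension. Let $\gamma_d\in(1,2)$ be the positive root of $\gamma(\gamma+d-3)=d-1$.

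\begin{theorem}\label{thm:C}
Let $d\ge2$ and let $f$ be a locally Lipschitz weak solution of \eqref{eq:pde} in $\R^d$ with $|f(x)|\le C(1+|x|^2)$. Then there is $b\in\R^d$ such that
\[
f(x)=\la b,x\ra|x|^{\gamma_d-1}+o(|x|^{\gamma_d})\qquad\text{as }|x|\to\infty,
\]
and $b$ determines $f$ up to an additive constant.
\end{theorem}

Unlike invariance under the full unitary group, studied in \cite{RR}, our symmetries leave a partial differential equation. Both lead to the perimeter of a Grushin space; a reduction of this kind was used for the isoperimetric problem in \cite{FM}. In the Grushin space the density ratio is monotone. The computation is a variant of the one in \cite{DGN}, where monotonicity is proved for graphical strips. We then observe that the links of cones are minimal hypersurfaces for the \emph{smooth} metric
\[
\hat g=\frac{g_{\Sp^d}}{1+h^2},
\]
where $h$ is the last coordinate on the unit sphere $\Sp^d$.

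The core of the paper consists of two rigidity theorems for $\hat g$. Theorem~\ref{thm:first} says that the equator is the only minimal graph over the equator, in every dimension. Its proof divides the second fundamental form by a positive Jacobi field, an idea taken from the theory of self-shrinkers \cite{Huisken,CM}. Theorem~\ref{thm:second} classifies the links of stable cones for $d=3,4$. Here Simons' test function does not suffice. The mean curvature in the round metric is not constant, so the Kato inequality of \cite{SSY} degenerates. We compensate with an identity involving the ratio between the curvature and a Jacobi field that may change sign. The passage from cones to minimizers uses De Giorgi's improvement of flatness and an asymptotic argument in the spirit of \cite{SS}.

We do not solve the problem without symmetry. The regularity of all minimizers in $\HH^2$ remains open, and so does the Bernstein problem for intrinsic Lipschitz graphs in $\HH^n$, $n\ge2$. We also do not know whether the $t$-subgraph hypothesis can be removed from Theorem~\ref{thm:A} for $5\le n\le7$, or from Theorem~\ref{thm:B} in $\HH^3$.

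\subsection*{Plan of the paper}
Section~\ref{sec:pre} contains the reduction to the Grushin space. In Section~\ref{sec:polar} we introduce polar coordinates, prove monotonicity, and describe the links of minimizing cones. Sections~\ref{sec:first} and~\ref{sec:second} contain the two rigidity theorems. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:main}. Section~\ref{sec:ex} discusses sharpness.

\section{Preliminaries and notation}\label{sec:pre}

As in \cite{GV}, $\HH^n$ is $\R^n\times\R^n\times\R$ with the product
\[
(x,y,t)(x',y',t')=(x+x',\,y+y',\,t+t'+\la x',y\ra-\la x,y'\ra)
\]
and the orthonormal horizontal frame $X_i=\de_{x_i}+y_i\de_t$, $Y_i=\de_{y_i}-x_i\de_t$. The perimeter of $E$ is the total variation of the distribution $(X_i1_E,Y_i1_E)_i$. A set of locally finite perimeter is a \emph{minimizer} in an open set $\Omega$ if no modification in a compact subset of $\Omega$ lowers its perimeter. It is \emph{entire} if $\Omega$ is the whole space. Sets are identified up to negligible sets, and $\de E$ is the support of the perimeter measure.

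For $d\ge2$, the \emph{Grushin space} $\GG^d$ is $\R^d_x\times\R_\tau$. The perimeter $P(F;\cdot)$ of $F\subset\GG^d$ is the total variation of $(\de_{x_i}1_F,\,2x_i\de_\tau1_F)_i$. It is invariant under $O(d)$ and under translations in $\tau$. It is homogeneous of degree $d+1$ under $\delta_\lambda(x,\tau)=(\lambda x,\lambda^2\tau)$. Away from the \emph{axis} $\{x=0\}$, it is the perimeter of the metric
\[
g=|\mathrm dx|^2+\frac{\mathrm d\tau^2}{4|x|^2}
\]
with weight $2|x|$, hence the perimeter of a conformal Riemannian metric. The classical compactness and regularity theory \cite{SimonGMT} applies there. We write $\nu$ for the outer $g$-unit normal.

A cutoff function $\chi(|x|/\eps)$ has gradient of size $O(\eps^{d-1})$ in $L^1_{loc}$. Therefore $P(F;\Omega)=P(F;\Omega\setminus\{x=0\})$ for every $F$. For the same reason, the axis can be ignored in the Gauss--Green formula for locally bounded vector fields.

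We say that $F$ is \emph{monotone} if $\de_\tau1_F\le0$. The sets $\{\la x,e\ra<c\}$ are the \emph{vertical half-spaces}, and the sets $\{\pm\tau<c\}$ are the \emph{horizontal} ones.

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item A Lagrangian invariant entire minimizer in $\HH^n$ has the form $\{(x,t-\la x,y\ra)\in F\}$, with $F$ an entire minimizer in $\GG^n$.
\item A circular minimizer in a circular open subset of $\HH^n$ has the form $\{(z,2t)\in F\}$, with $F$ a minimizer in the corresponding open subset of $\GG^{2n}$.
\item If $d\le7$ and $K\times\R$ is a nontrivial entire minimizer in $\GG^d$, then it is a vertical half-space.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the coordinates $(x,\tau,y)$, with $\tau=t-\la x,y\ra$, we have $E=F\times\R^n$, $X_i=\de_{x_i}$ and $Y_i=\de_{y_i}-2x_i\de_\tau$. So the perimeter measure of $E$ is $P(F;\cdot)\otimes\mathrm dy$. Suppose that a competitor $F'$ has less perimeter than $F$. Replacing $F$ by $F'$ over $\{|y|<R\}$ saves $cR^n$ and costs $O(R^{n-1})$, which is impossible for large $R$.

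(2) Here $(X1_E,Y1_E)=D_z1_E+(y,-x)\de_t1_E$. By invariance, the first summand is orthogonal to $(y,-x)$. So the two perimeters agree on circular sets, up to a factor $2$. Given any competitor $F'$, average $1_{F'}$ over the rotations. By convexity and the coarea formula, some superlevel set of the average is a circular competitor whose perimeter does not exceed that of $F'$.

(3) Modifying $K$ over a long interval of values of $\tau$ shows, as in (1), that $K$ minimizes the Euclidean perimeter of $\R^d$. By the Euclidean Bernstein theorem \cite{Simons}, $K$ is a half-space.
\end{proof}

The next lemma is the usual calibration argument. Divergences in $\GG^d$ are taken with respect to Lebesgue measure.

\begin{lemma}\label{lem:comp}
Let $F$ be a minimizer in $\Omega\subset\GG^d$, and let $\Phi\in C^\infty(\Omega)$ have no critical points. Suppose that $\mathbf n=\nabla^g\Phi/|\nabla^g\Phi|_g$ satisfies $\dv\mathbf n\ge0$ off the axis. If $G=F\cap\Omega\cap\{\Phi>c\}\Subset\Omega$, then $\dv\mathbf n=0$ a.e.\ in $G$, and $\nu=\mathbf n$ holds $P(F;\cdot)$-a.e.\ in $\{\Phi>c\}$.
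\end{lemma}

\begin{proof}
For almost every $c'>c$, compare $F$ with $F\setminus\{\Phi>c'\}$. We find that $P(F;\{\Phi>c'\})$ is at most the weighted area of $F\cap\{\Phi=c'\}$. By the Gauss--Green formula,
\[
\int_{F\cap\{\Phi>c'\}}\dv\mathbf n+\int_{\{\Phi>c'\}}\bigl(1-g(\nu,\mathbf n)\bigr)\dd P(F;\cdot)\le0.
\]
Both integrands are nonnegative. Now let $c'\downarrow c$.
\end{proof}

A locally Lipschitz weak solution $f$ of \eqref{eq:pde} is smooth for $x\ne0$. For $\Phi=\tau-f(x)$ the field $\mathbf n$ is divergence free, so it calibrates $\{\tau<f(x)\}$. This set is therefore a minimizer.

\section{Polar coordinates and minimizing cones}\label{sec:polar}

\subsection{Polar coordinates}
Put $m=d-1$, $\varrho=(|x|^4+\tau^2)^{1/4}$ and $B_r=\{\varrho<r\}$. Write the points of $\Sp^d$ as $(\omega,h)\in\R^d\times\R$. The formulas
\[
x=\frac{\varrho\,\omega}{\sqrt{1+h^2}},\qquad \tau=\frac{2\varrho^2h}{1+h^2}
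\]
identify $\GG^d\setminus\{0\}$ with $(0,\infty)\times\Sp^d$. The axis corresponds to the \emph{poles} $h=\pm1$, and $\{\tau=0\}$ to the \emph{equator} $h=0$. We have $|x|^2+i\tau=\varrho^2e^{i\varphi}$ with $h=\tan(\varphi/2)$. Since $g=|\mathrm d(|x|^2+i\tau)|^2/(4|x|^2)+|x|^2g_{\Sp^{d-1}}$, we obtain
\begin{equation}\label{eq:polar}
g=\frac{1+h^2}{1-h^2}\,\mathrm d\varrho^2+\varrho^2\hat g,\qquad
2|x|=2\varrho\sqrt{\frac{1-h^2}{1+h^2}}.
\end{equation}
We shall use the functions
\begin{equation}\label{eq:k}
k=\frac h{1+h^2},\qquad \kappa=\frac1{(1+h^2)^2},\qquad k'=\frac{\mathrm dk}{\mathrm dh}=(1-h^2)\kappa .
\end{equation}

\subsection{Monotonicity and compactness}

\begin{proposition}\label{prop:mono}
\begin{enumerate}
\item If $F$ is a minimizer in $B_R$, then $\Theta(r)=r^{-d-1}P(F;B_r)$ is nondecreasing on $(0,R)$ and bounded by a dimensional constant.
\item Let $F_j$ be minimizers in open sets that exhaust $\GG^d$. A subsequence converges in $L^1_{loc}$ to an entire minimizer $F$. The perimeter measures converge weakly, and $\de F_j\to\de F$ locally in the Hausdorff sense. The convergence is smooth near the regular points of $\de F$ off the axis.
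\item The blow-downs of a nontrivial entire minimizer, and the blow-ups of a minimizer at a boundary point on the axis, are nontrivial entire minimizers invariant under all $\delta_\lambda$.
\end{enumerate}
\end{proposition}

We call a nontrivial entire minimizer invariant under all $\delta_\lambda$ a \emph{minimizing cone}.

\begin{proof}
(1) The bound follows by comparison with $F\setminus B_r$. Let $\phi\in C_c^\infty([0,R))$ be constant near $0$. Deform $F$ by $\varrho\mapsto\varrho+\eps\varrho\phi(\varrho)$, keeping the point of $\Sp^d$ fixed. By \eqref{eq:polar}, this multiplies radial lengths by $1+\eps(\phi+\varrho\phi')$. It multiplies spherical lengths and the weight by $1+\eps\phi$. If $e$ is the radial $g$-unit vector, it follows that
\[
\int\Bigl((d+1)\phi+\varrho\phi'\bigl(1-g(\nu,e)^2\bigr)\Bigr)\dd P(F;\cdot)=0.
\]
As in the Euclidean case \cite[\S17]{SimonGMT}, this gives
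\begin{equation}\label{eq:mono}
\Theta(r_2)-\Theta(r_1)=\int_{B_{r_2}\setminus B_{r_1}}\varrho^{-d-1}g(\nu,e)^2\dd P(F;\cdot).
\end{equation}

(2) All the statements are classical off the axis. By comparison with a cylinder, the perimeter of $F_j$ in a bounded part of $\{|x|<\eps\}$ is $O(\eps^{d-1})$. So the measures converge everywhere. A competitor for $F$ can be made to agree with $F$ in $\{|x|<\eps\}$ at a cost $O(\eps^{d-1})$, so $F$ is an entire minimizer.

Let $(x,\tau)\in\de F_j$ with $x\ne0$. The classical density estimate and scaling give $P(F_j;(0,\tau)+B_r)\ge cr^{d+1}$ for $r=2|x|$. By (1), the same holds for larger $r$. Such points are dense in $\de F_j$, so Hausdorff convergence also holds near the axis.

(3) The limits are nontrivial by (2). They have constant density ratio by (1). Then \eqref{eq:mono} gives $g(\nu,e)=0$.
\end{proof}

\subsection{The link of a cone}
The \emph{link} of a minimizing cone $C$ is $\Sigma=\de C\cap\{\varrho=1\}\subset\Sp^d$. On hypersurfaces of $\Sp^d$, all geometric quantities will refer to the \emph{round} metric. We write $\nu$ for the unit normal, $A=\mathrm d\nu$ for the shape operator, and
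\[
T=\nabla h,\qquad u=\de_\nu h,\qquad \mathrm d\mu=(1+h^2)^{-m/2}\dd\mathcal H^m .
\]
Thus $h^2+u^2+|T|^2=1$, and $\mu$ is the area measure of $\hat g$. A hypersurface is $\hat g$-minimal if and only if
\begin{equation}\label{eq:H}
\tr A=mku.
\end{equation}
Off the axis, $\de_\tau$ is the sum of a radial vector and a positive multiple of $\de_h$. So on a link, $u$ has the sign of the normal component of $\de_\tau$. Finally, put
\[
V=|A|^2+mhk-mk'|T|^2 .
\]

\begin{proposition}\label{prop:link}
Let $C\subset\GG^d$ be a minimizing cone, $2\le d\le7$. Away from the poles, its link $\Sigma$ is a smooth embedded $\hat g$-minimal hypersurface. If $d\ge3$, then $\Sigma$ is smooth everywhere, and every Lipschitz function $\psi$ on $\Sigma$ satisfies
\begin{equation}\label{eq:stab}
\int_\Sigma\bigl(V\psi^2-|\nabla\psi|^2\bigr)\dd\mu\le\frac{(m-2)^2}4\int_\Sigma k'\psi^2\dd\mu .
\end{equation}
\end{proposition}

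\begin{proof}
Off the axis the singular set of $\de C$ is discrete and dilation invariant, hence empty. Consider a hypersurface whose slices $\Sigma_\varrho\subset\Sp^d$ move with round normal velocity $w$. By \eqref{eq:polar}, its weighted area is
\begin{equation}\label{eq:area}
\int2\varrho^{m+1}\int_{\Sigma_\varrho}\sqrt{1+\varrho^2k'w^2}\dd\mu\dd\varrho .
\end{equation}
Hence $\Sigma$ is $\hat g$-minimal away from the poles.

Let $d\ge3$ and suppose that $\Sigma$ contains a pole, say $(0,1)\in\de C$. The set $\delta_{1/r}(C-(0,1))$ is invariant under the flow of $2\de_\tau+r^2(x\cdot D_x+2\tau\de_\tau)$. So every blow-up of $C$ at $(0,1)$ is invariant in $\tau$. By Lemma~\ref{lem:red}(3), it is a vertical half-space with $0$ on its boundary. Near the pole, $|x|/\varrho$ is asymptotic to the $\hat g$-distance from the pole. Apply \eqref{eq:area} and the convergence of perimeters to $\{|x|<r,\ |\tau-1|<r^2\}$. We find that $\Sigma$ has density one at the pole. Since $m\ge2$, a cutoff shows that $\Sigma$ is stationary across the pole. By Allard's theorem \cite{Allard} it is smooth there.

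The second variation of $\mu(\Sigma)$ in the direction $\psi\nu$ is
\[
\int_\Sigma\Bigl(|\nabla\psi|^2-\bigl(|A|^2+m+mk'u^2-mhk\bigr)\psi^2\Bigr)\dd\mu .
\]
The potential equals $V+2mk'$, because $1-2hk=(1+h^2)k'$. Take the variation $\eta(\varrho)\psi\nu$ in \eqref{eq:area}, with $\psi$ vanishing near the poles. The infimum of $\int\varrho^{m+3}\eta'^2/\int\varrho^{m+1}\eta^2$ over $\eta\in C^\infty_c(0,\infty)$ is $(m+2)^2/4$. Since $(m+2)^2/4-2m=(m-2)^2/4$, we get \eqref{eq:stab}. Points have zero capacity in $\Sigma$, so the inequality extends to all $\psi$.
\end{proof}

\section{Consequences of the first variation}\label{sec:first}

This section proves the following theorem, which holds in every dimension.

\begin{theorem}\label{thm:first}
Let $m\ge1$ and let $\Sigma\subset\Sp^{m+1}$ be a closed connected embedded $\hat g$-minimal hypersurface. If $u$ does not vanish, then $\Sigma$ is the equator.
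\end{theorem}

We first collect some identities, which will be used again in the next section. Let $\dv_\mu X=\dv X-mk\la X,T\ra$ be the divergence with respect to $\mu$. Set
\[
L=\Delta-mk\nabla_T,\qquad \J=L+V,\qquad Z=A-kuI,\qquad s=\frac u{1+h^2},\qquad q=h^2 .
\]
By \eqref{eq:H}, $Z$ is the trace-free part of $A$. Note that $ku=hs$.

\begin{lemma}\label{lem:id}
On a $\hat g$-minimal hypersurface,
\begin{gather}
\nabla u=ZT+hsT,\qquad \nabla(ku)=\sqrt\kappa\,(sT+hZT),\label{eq:grad}\\
\dv Z=(m-1)\nabla(ku),\qquad Lh=-2mk,\qquad \J u=0,\label{eq:jac}\\
\la Z,\J Z\ra=m\kappa\bigl(4q|Z|^2+2(1-q)|ZT|^2-4hs\la ZT,T\ra\bigr).\label{eq:simons}
\end{gather}
\end{lemma}

\begin{proof}
On any hypersurface of the sphere,
\begin{equation}\label{eq:basic}
\nabla u=AT,\qquad \nabla T=-uA-hI,\qquad \nabla^2u=\nabla_TA-uA^2-hA .
\end{equation}
Since $k'+k^2=\kappa$, we get \eqref{eq:grad}. The formula for $\dv Z$ is the Codazzi equation. Taking traces in \eqref{eq:basic} and using \eqref{eq:H}, we find
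\[
Lh=-mh-mk(u^2+|T|^2)=-2mk,\qquad Lu=(mk'|T|^2-|A|^2-mhk)u .
\]
With $H=mku$, Simons' identity in the sphere reads
\[
\Delta A=\nabla^2H+HA^2-|A|^2A+mA-HI .
\]
Moreover,
\[
\nabla^2H=m\bigl(k\nabla^2u+k'(T\otimes AT+AT\otimes T)+k''u\,T\otimes T+k'u\nabla T\bigr).
\]
Insert \eqref{eq:basic}. The terms in $A^2$ cancel, and modulo multiples of $I$ we obtain
\[
\J A=m\bigl(1-k'(1-h^2)\bigr)A+mk'(T\otimes AT+AT\otimes T)+mk''u\,T\otimes T .
\]
Take the product with $Z$. Since $1-k'(1-h^2)=4q\kappa$ and $k''+2kk'=\kappa'=-4k\kappa$, this gives \eqref{eq:simons}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Assume first that $m\ge2$, and put $W=Z/u$. Since $\J u=0$,
\begin{equation}\label{eq:quot}
\tfrac12\dv_\mu\bigl(u^2\nabla|W|^2\bigr)=u^2|\nabla W|^2+\la Z,\J Z\ra .
\end{equation}
Every trace-free symmetric tensor field satisfies
\[
|\nabla W|^2\ge\frac{2m}{(m-1)(m+2)}|\dv W|^2 .
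\]
To see this, pair $\nabla_iW_{jl}$ with $\delta_{ij}w_l+\delta_{il}w_j-\frac2m\delta_{jl}w_i$, where $w=\dv W$. By Lemma~\ref{lem:id},
\[
u\dv W=\sqrt\kappa\,\bigl((m-1)sT+(m-2)hZT-s^{-1}Z^2T\bigr).
\]
Use $|X|^2\ge2\la X,X_0\ra-|X_0|^2$ with $X_0=(m-1)sT$. We get
\[
u^2|\nabla W|^2\ge\frac{2m\kappa}{m+2}\Bigl((m-1)s^2|T|^2+2(m-2)hs\la ZT,T\ra-2|ZT|^2\Bigr).
\]
As $Z$ is trace-free and $|T|^2\le1-q$, we also have $|Z|^2\ge\frac m{m-1}(1+q)|ZT|^2$. By \eqref{eq:simons}, the right hand side of \eqref{eq:quot} is thus at least
\[
\frac{2m\kappa}{m+2}\Bigl((m-1)|sT|^2-8h\la sT,ZT\ra+c\,|ZT|^2\Bigr),
\]
where
\[
(m-1)c=m(m-1)+(m+1)(m+2)q+2m(m+2)q^2 .
\]
This is at least $2+12q+16q^2>16q$. So the quadratic form in $(sT,ZT)$ is positive definite. Integrating \eqref{eq:quot} gives $T\equiv0$. Then $h$ is constant, and $h=0$ by \eqref{eq:jac}.

Now let $m=1$. The curve $\Sigma$ is simple and transversal to the meridians. So it is a graph $h=\tanh\phi(\theta)$, with $\phi$ of period $2\pi$. Its cone is $\tau=|x|^2\sinh2\phi$, and \eqref{eq:pde} becomes $\phi''+(1+\phi'^2)\tanh2\phi=0$. The functions $\phi_1=\sinh\phi$ and $\phi_2=\sinh2\phi$ have the same zeros, and they solve
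\[
\phi_1''+\Bigl(1+\frac{1+\phi'^2}{\cosh2\phi}\Bigr)\phi_1=0,\qquad
\phi_2''+2(1-\phi'^2)\phi_2=0 .
\]
Suppose $\phi\not\equiv0$. By Sturm comparison, $\phi$ has zeros, and the distance between consecutive ones lies in $[\pi/\sqrt2,\pi)$. The number of zeros in a period would then be an integer in $(2,2\sqrt2]$. So $\phi\equiv0$.
\end{proof}

\section{Consequences of the second variation}\label{sec:second}

We now allow $u$ to change sign.

\begin{theorem}\label{thm:second}
Let $m\in\{2,3\}$, and let $\Sigma\subset\Sp^{m+1}$ be a closed connected embedded $\hat g$-minimal hypersurface that satisfies \eqref{eq:stab}. Then either $u\equiv0$ or $\Sigma$ is the equator.
\end{theorem}

The proof comes after two lemmas. The first is the Kato inequality of \cite{SSY}, with the gradient of the mean curvature retained. Write $N=|Z|$, and where $N\neq0$ put
\[
\hat Z=Z/N,\qquad \mathbf v=sT+hZT,\qquad \Xi=\nabla N/\sqrt\kappa .
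\]

\begin{lemma}\label{lem:kato}
If $m=3$, then at points where $N\ne0$,
\[
\frac{|\nabla Z|^2-|\nabla N|^2}{\kappa}\ge\frac23|\Xi-3\hat Z\mathbf v|^2+\frac65\bigl(2|\mathbf v|^2-3|\hat Z\mathbf v|^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $S$ be the trace-free part of the totally symmetric tensor $\nabla A$, and let $w=\nabla(ku)=\sqrt\kappa\,\mathbf v$. Then
\[
\nabla_iZ_{jl}=S_{ijl}+\tfrac35(w_j\delta_{il}+w_l\delta_{ij})-\tfrac25w_i\delta_{jl}.
\]
Hence $|\nabla Z|^2=|S|^2+\frac{12}5|w|^2$ and $\nabla_iN=\sum_{j,l}S_{ijl}\hat Z_{jl}+\frac65(\hat Zw)_i$. In a basis that diagonalizes $Z$ we get $|\nabla N-\frac65\hat Zw|^2\le\sum_{i,j}S_{ijj}^2$. Since $S$ is trace-free, $\sum_{i,j}S_{ijj}^2\le3\sum_{i\ne j}S_{ijj}^2$. Therefore
\[
|S|^2\ge\sum_{i,j}S_{ijj}^2+2\sum_{i\neq j}S_{ijj}^2\ge\tfrac53\bigl|\nabla N-\tfrac65\hat Zw\bigr|^2 .
\]
The lemma follows by completing the square.
\end{proof}

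The second lemma is elementary. For $\Lambda>0$ define
\[
\beta(\Lambda)=\begin{cases}\Lambda/2&\text{if }\Lambda\le1,\\ 2/(3+\Lambda)&\text{if }\Lambda>1,\end{cases}
\qquad a(\Lambda)=\frac{\beta(\Lambda)}\Lambda ,
\]
with the convention $\beta'(1)=1/2$.

\begin{lemma}\label{lem:alg}
Let $h,p,\sigma,\eta$ be real numbers with $0<q=h^2<1$, $p^2\le\frac23$ and $\sigma\ne0$. Put
\[
v=\sigma+hp,\qquad \xi=\eta+3pv,\qquad Y=\xi-\frac p\sigma-h,\qquad \Lambda=\frac1{(1+q)|\sigma|},
\]
and
\[
B=\tfrac23\eta^2+\tfrac65(2-3p^2)v^2+12(q+q^2)+6(1-q)p^2-12h\sigma p .
\]
Then
\[
Q:=(1+a(\Lambda))B+\beta'(\Lambda)Y^2-\tfrac74(q+q^2)+\tfrac12h\xi-\tfrac14p^2-\tfrac12\sigma^2+h\sigma p>0 .
\]
\end{lemma}

\begin{proof}
\emph{Case $\Lambda\le1$.} Here $a=\beta'=\frac12$. We use the three inequalities
\begin{gather*}
\tfrac12Y^2\ge2p\sigma Y-2p^2\sigma^2=2p\sigma\xi-2p^2-2h\sigma p-2p^2\sigma^2,\\
\eta^2+\bigl(2p\sigma+\tfrac h2\bigr)\eta\ge-\bigl(p\sigma+\tfrac h4\bigr)^2,\\
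\tfrac95(2-3p^2)v^2\ge(2-3p^2)(2\sigma v-\sigma^2).
\end{gather*}
The terms in $p^2\sigma v$ and $p^2\sigma^2$ cancel, and we are left with
\[
Q\ge\tfrac32\sigma^2-14h\sigma p+\bigl(\tfrac{27}4-\tfrac{15}2q\bigr)p^2+16(q+q^2).
\]
Since $16\ge24p^2$, it follows that
\[
Q\ge\tfrac32\sigma^2-14h\sigma p+\bigl(\tfrac{27}4+\tfrac{33}2q+24q^2\bigr)p^2 .
\]
The determinant of this form in $(\sigma,p)$ is $36q^2-\frac{97}4q+\frac{81}8$, which is positive for all $q$. So $Q>0$.

\emph{Case $\Lambda>1$.} Here $|\sigma|<1$. Thus $B\ge8q+6p^2-12|hp|\ge0$, and we may drop $aB$. We have
\[
Y=\eta+h(3p^2-1)+p(3\sigma-1/\sigma),
\]
with $|3p^2-1|\le1$ and $|3\sigma-1/\sigma|\le1+1/|\sigma|$. Hence
\[
|Y|\le|\eta|+|h|+|p|+\Lambda(1+q)|p| .
\]
By the Cauchy--Schwarz inequality, and since $4/(3+\Lambda)\ge1/\Lambda\ge\sigma^2$,
\begin{align*}
-\beta'Y^2&\le\frac2{3+\Lambda}\bigl(\eta^2+q+(1+\Lambda)(1+q)^2p^2\bigr)\\
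&\le\tfrac12(\eta^2+q)+\bigl(2(1+q)^2-\sigma^2\bigr)p^2 .
\end{align*}
We also use
\[
\tfrac16\eta^2+\tfrac12h\eta\ge-\tfrac38q,\qquad
\tfrac65(2-3p^2)v^2\ge\tfrac14(2-3p^2)(\sigma^2+2h\sigma p).
\]
The total coefficient of $h\sigma p$ then lies in $[-\frac{19}2,-\frac{17}2]$, and we get
\[
Q\ge\tfrac{75}8q-\tfrac{19}2|h\sigma p|+\tfrac{41}4q^2+\bigl(\tfrac{15}4-\tfrac{17}2q-2q^2+\tfrac14\sigma^2\bigr)p^2 .
\]
The first two terms add up to at least $-\frac52\sigma^2p^2$, and $10q^2\ge15q^2p^2$. As $\sigma^2<1$, we conclude that
\[
Q\ge\tfrac14q^2+\bigl(\tfrac32-\tfrac{17}2q+13q^2\bigr)p^2>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
If $m=2$, then \eqref{eq:stab} says that $-\J\ge0$. Since $\J u=0$, either $u\equiv0$ or $u$ is a first eigenfunction. In the second case $u$ does not vanish, and Theorem~\ref{thm:first} applies.

Let $m=3$. Suppose that $u\not\equiv0$ and that $\Sigma$ is not the equator. Then $h$ is not constant, by \eqref{eq:jac}. As $\Sigma$ is real analytic, $u$, $h$ and $T$ are nonzero almost everywhere. The same holds for $N$, because $Z\equiv0$ would give $sT=0$ by Lemma~\ref{lem:id}. We shall add three integral relations. All integrals are taken over $\Sigma$ with respect to $\mu$.

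\emph{Step 1: stability.} Put
\[
\Gamma=|\nabla Z|^2-|\nabla N|^2+\la Z,\J Z\ra ,
\]
so that $\Gamma=N\J N$ where $N\neq0$. We have $\int\la Z,\J Z\ra=\int(VN^2-|\nabla Z|^2)$. So \eqref{eq:stab} with $\psi=N$ gives
\begin{equation}\label{eq:s1}
\int\Gamma\le\frac14\int k'N^2 .
\end{equation}

\emph{Step 2: the Jacobi field.} Let $\Lambda=N/|u|$, and consider
\[
X=\beta(\Lambda)u^2\nabla\Lambda=\la a(\Lambda)Z,\nabla Z\ra-a(\Lambda)\Lambda^2u\,\nabla u .
\]
For $\Lambda\ge1$ we have $a=2u^2/(N(3|u|+N))$ and $a\Lambda^2=2N/(3|u|+N)$. Hence $aZ$ and $a\Lambda^2u$ extend to Lipschitz functions of $(Z,u)$, homogeneous of degree one. So $X$ is a Lipschitz vector field on all of $\Sigma$, and $\int\dv_\mu X=0$. Since $\J u=0$, we have $\dv_\mu X=a\Gamma+\beta'u^2|\nabla\Lambda|^2$ almost everywhere. By \eqref{eq:grad}, this gives
\begin{equation}\label{eq:s2}
\int\Bigl(a\Gamma+\beta'\kappa\Bigl|\Xi-\frac NsZT-hNT\Bigr|^2\Bigr)=0 .
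\end{equation}

\emph{Step 3: the right hand side of \eqref{eq:s1}.} By Lemma~\ref{lem:id} and \eqref{eq:basic},
\begin{align*}
\dv_\mu(kN^2T)&=\kappa\bigl(((1-q)|T|^2-6q)N^2+2hN\la\Xi,T\ra\bigr),\\
\dv_\mu(\kappa uZT)&=\kappa\bigl(|ZT|^2+2s^2|T|^2-u^2N^2-4hs\la ZT,T\ra\bigr).
\end{align*}
Subtract the first expression from $k'N^2$ and add the second. The coefficient of $\kappa N^2$ becomes $q|T|^2+6q\le7q$. Therefore
\begin{equation}\label{eq:s3}
\int k'N^2\le\int\kappa M,
\end{equation}
where
\[
M=7qN^2-2hN\la\Xi,T\ra+|ZT|^2+2s^2|T|^2-4hs\la ZT,T\ra .
\]

\emph{Step 4: conclusion.} By \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3}, we have $\int\kappa\,\mathcal Q\le0$, where
\[
\mathcal Q=(1+a)\frac\Gamma\kappa+\beta'\Bigl|\Xi-\frac NsZT-hNT\Bigr|^2-\frac M4 .
\]
Fix a point where $u,h,T,N\ne0$. Bound $\Gamma$ from below by Lemma~\ref{lem:kato} and \eqref{eq:simons}. The term $qN^2$ then has the positive coefficient $12(1+a)-\frac74$. We replace it by the smaller term $(q+q^2)N^2|T|^2$.

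In an orthonormal basis of eigenvectors of $\hat Z$, with eigenvalues $p_i$, the resulting expression is a sum over $i=1,2,3$. We have $p_i^2\le\frac23$, since $\hat Z$ is trace-free. If $T_i=0$, the $i$-th summand is $(\frac23(1+a)+\beta')\Xi_i^2\ge0$. If $T_i\ne0$, it equals $N^2T_i^2Q$, where $Q$ is as in Lemma~\ref{lem:alg} with
\[
p=p_i,\qquad \sigma=\frac sN,\qquad \xi=\frac{\Xi_i}{NT_i}.
\]
So $\mathcal Q>0$ almost everywhere, a contradiction.
\end{proof}

\begin{corollary}\label{cor:cones}
Let $C\subset\GG^d$ be a minimizing cone. If $2\le d\le4$, or if $2\le d\le7$ and $C$ is monotone, then $C$ is a vertical or a horizontal half-space.
\end{corollary}

\begin{proof}
We claim that each component of the link minus the poles either is the equator or has $u\equiv0$.

If $d=2$, the components are geodesics of the rotationally symmetric metric $\hat g$. By Clairaut's relation, one that is not a meridian stays away from the poles and is transversal to the meridians. It is therefore a simple closed curve with $u\ne0$, and Theorem~\ref{thm:first} applies.

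If $d=3,4$, the claim follows from Proposition~\ref{prop:link} and Theorem~\ref{thm:second}. If $C$ is monotone, then $u\ge0$. The claim then follows from $\J u=0$, the strong maximum principle and Theorem~\ref{thm:first}.

A component with $u\equiv0$ is a union of meridians, so it meets the equator. Hence either the link is the equator, or $u\equiv0$ on all of it. In the second case $C$ is invariant in $\tau$, and Lemma~\ref{lem:red}(3) applies.
\end{proof}

\section{From cones to minimizers}\label{sec:main}

By \eqref{eq:area}, the density of a cone is a fixed multiple of $\mu(\Sigma)$. It is strictly smaller for a vertical half-space than for a horizontal one. All blow-downs of an entire minimizer have the same density. So, in the situation of Corollary~\ref{cor:cones}, they are either all vertical or all horizontal. We treat the two cases in turn.

\subsection{Vertical blow-downs}

\begin{proposition}\label{prop:vert}
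If all blow-downs of an entire minimizer $F\subset\GG^d$ are vertical half-spaces, then $F$ is a vertical half-space.
\end{proposition}

\begin{proof}
Let $\eps(R)$ be the least $\eps$ such that $\de F\cap B_R\subset\{|\la x,e\ra-c|\le\eps R\}$ for some unit vector $e$ and some $c$. By hypothesis $\eps(R)\to0$ as $R\to\infty$. It suffices to find $\theta\in(0,1)$ with $\eps(\theta R)\le\frac12\eps(R)$ for all large $R$. Indeed, iteration then gives $\eps(R)=0$ for all large $R$.

Suppose that the inequality fails along $R_j\to\infty$, for a $\theta$ to be fixed below. Put $\eps_j=\eps(R_j)>0$. After dilating and rotating, we get minimizers $F_j\to\{x_1<0\}$ with
\[
\de F_j\cap B_1\subset\{|x_1-c_j|\le\eps_j\},\qquad c_j\to0 .
\]
Write $x=(x_1,x')$ and $B_r'=B_r\cap\{x_1=0\}$. On compact sets off the axis, $\de F_j$ is a graph $x_1=c_j+\eps_jw_j(x',\tau)$ for large $j$. The hyperplanes $\{x_1=c_j\}$ are minimal. So, by elliptic estimates, a subsequence of $w_j$ converges smoothly in $B'_1\setminus\{x'=0\}$ to a solution of
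\[
\Delta_Gw:=\Delta_{x'}w+4|x'|^2\de_\tau^2w=0,\qquad |w|\le1 .
\]

Let $o_\pm$ be the two points of $\de B'_{1/2}$ on the axis. There is a solution $\tilde w$ of $\Delta_G\tilde w=0$ in all of $B'_{1/2}$, with $|\tilde w|\le1$, which takes the values of $w$ continuously on $\de B'_{1/2}\setminus\{o_\pm\}$. To obtain it, solve the Dirichlet problem for $\Delta_G+\lambda\de_\tau^2$ and let $\lambda\downarrow0$; these operators are uniformly elliptic near each boundary point other than $o_\pm$. By H\"ormander's theorem \cite{Hormander}, $\tilde w$ is smooth, and its $C^2$ norm on $B'_{1/4}$ is bounded by a dimensional constant.

For $\delta>0$ put
\[
\phi=\tilde w+\delta\bigl(1-|x'|^2+\varrho(\cdot-o_+)^{1-d}+\varrho(\cdot-o_-)^{1-d}\bigr).
\]
The function $\varrho^{1-d}$ is $\Delta_G$-harmonic away from $0$, so $\Delta_G\phi=-2(d-1)\delta$. Choose $r<\frac12$ close to $\frac12$. Then $\phi>2$ on the part of $\de B'_r$ near the axis, and $\phi>w$ on the rest of $\de B'_r$.

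Let $\Phi=x_1-\eps_j\phi$ on $\Omega=(-r_0,r_0)\times B'_r$. The associated unit field satisfies
\[
\dv\mathbf n=-\eps_j\bigl(\Delta_G\phi+4x_1^2\de_\tau^2\phi\bigr)+O(\eps_j^2),
\]
which is positive if $r_0$ is small and $j$ is large. Also $F_j\cap\Omega\cap\{\Phi>c_j\}\Subset\Omega$ for large $j$. By Lemma~\ref{lem:comp}, this set is negligible. We argue in the same way for the complement of $F_j$ and let $\delta\to0$. This gives
\[
|x_1-c_j-\eps_j\tilde w(x',\tau)|\le o(\eps_j)\qquad\text{on }\de F_j\cap B_{1/4}.
\]
On $B'_\theta$, the function $\tilde w$ differs from an affine function of $x'$ by at most $C\theta^2$. Hence $\eps(\theta R_j)\le(C\theta+o(1))\eps_j$. This is a contradiction for small $\theta$.
\end{proof}

\subsection{Horizontal blow-downs}
An \emph{end} will be a smooth solution $f$ of \eqref{eq:pde} outside a ball of $\R^d$ such that $|x|^{j-2}|D^jf|\to0$ at infinity for all $j\ge0$, and such that for large $r$
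\begin{equation}\label{eq:flux}
\int_{|x|=r}\frac{\de_rf}{\sqrt{|Df|^2+4|x|^2}}\dd\mathcal H^{d-1}=0 .
\end{equation}

Suppose that all blow-downs of an entire minimizer $F$ are horizontal. By Proposition~\ref{prop:mono}(2), outside a compact set $\de F$ is the graph $\tau=f(x)$ of a solution with the required decay. Deform $F$ by $\tau\mapsto\tau+\eps\chi(x)$, where $\chi$ has compact support and equals $1$ on a large ball. Over that ball the perimeter does not change, so the first variation gives \eqref{eq:flux}. Thus $f$ is an end.

\begin{lemma}\label{lem:ends}
Every end satisfies $f=\la b,x\ra|x|^{\gamma_d-1}+o(|x|^{\gamma_d})$ for some $b=b(f)\in\R^d$. If two ends have the same $b$, their difference has a finite limit at infinity.
\end{lemma}

\begin{proof}
Put $r=|x|$. The difference $w$ of two ends $f_1,f_2$ solves $\dv(\mathbf aDw)=0$, where
\[
2r\,\mathbf a=I+O\bigl(r^{-2}(|Df_1|^2+|Df_2|^2)\bigr),
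\]
with corresponding bounds for the derivatives. The flux of $\mathbf aDw$ through large spheres is zero.

The limit equation $\dv(r^{-1}Dw)=0$ has the separated solutions $r^\gamma Y_l$, where $Y_l$ is a spherical harmonic of degree $l$ and
\[
\gamma(\gamma+d-3)=l(l+d-2).
\]
For $l=0$ the roots are $0$ and $3-d$; when $d=3$, the second solution is $\log r$. For $l=1$ the roots are $\gamma_d$ and a negative number. For $l\ge2$ they lie outside $[0,2]$.

We use two standard facts on elliptic equations that are asymptotically translation invariant in $\log r$ \cite{LM,SimonIso}. The estimates in both can be differentiated.
\begin{itemize}
\item[(a)] If $w=O(r^\gamma)$ and $[\gamma',\gamma]$ contains no root, then $w=O(r^{\gamma'})$.
\item[(b)] Suppose that the coefficients converge at a power rate, that $\gamma$ is a root, and that $w=O(r^{\gamma+\eps})$ for all $\eps>0$. Then $w=w_0+O(r^{\gamma-\delta})$ for some $\delta>0$, where $w_0$ is a combination of the separated solutions with exponent $\gamma$.
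\end{itemize}

Take first $f_2=0$. By (a), every end is $O(r^{\gamma_d+\eps})$. So the coefficients always converge at a power rate, and (b) gives the expansion.

Now let $b(f_1)=b(f_2)$. By (a), $w=O(r^{\gamma+\eps})$ with $\gamma=\max\{0,3-d\}$. If $d\ge4$, we conclude by (b). If $d=3$, then $w=c_0+c_1\log r+O(r^{-\delta})$, and $c_1=0$ because the flux vanishes. If $d=2$, then $w=c_1r+O(r^{1-\delta})$, and again $c_1=0$. One more application of (a) and (b) gives $w=c_0+o(1)$.
\end{proof}

\begin{proposition}\label{prop:hor}
Let $F\subset\GG^d$ be an entire minimizer that agrees, outside a compact set, with the subgraph of an end $f$. Let $f_0$ be an entire locally Lipschitz weak solution of \eqref{eq:pde} which is an end, with $b(f_0)=b(f)$. Then $F=\{\tau<f_0(x)+c\}$ for some $c\in\R$.
\end{proposition}

\begin{proof}
Let $c=\lim_{|x|\to\infty}(f-f_0)$ and $\Phi=\tau-f_0(x)$. The proof of Lemma~\ref{lem:comp} applies to $\Phi$, as it uses smoothness only off the axis. For $c'>c$ the set $F\cap\{\Phi>c'\}$ is bounded, so $\nu=\mathbf n$ in $\{\Phi>c'\}$. The level sets of $\Phi$ remain connected when the axis is removed. Hence $1_F$ is a function of $\Phi$ in $\{\Phi>c'\}$. These level sets are unbounded, so $F\cap\{\Phi>c'\}$ is negligible. The same argument applies to the complement of $F$ and to $-\Phi$.
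\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $F\subset\GG^n$ be given by Lemma~\ref{lem:red}(1). If $E$ is a $t$-subgraph, then $F$ and its blow-downs are monotone. So Corollary~\ref{cor:cones} applies under either hypothesis. If the blow-downs are vertical, Proposition~\ref{prop:vert} gives case (1). Otherwise, after passing to the complement if necessary, $F$ agrees with the subgraph of an end $f$ outside a compact set. If $b(f)=0$, Proposition~\ref{prop:hor} with $f_0=0$ gives case (2).

What we have proved so far applies to the monotone minimizer $\{\tau<U(x)\}$. This set is not a vertical or a horizontal half-space. So $U$ is an end, and $b(U)\ne0$. The solution $\lambda^2U(Ox/\lambda)$ has coefficient $\lambda^{2-\gamma_n}O^{-1}b(U)$, which can be made equal to any nonzero vector. If $b(f)\neq0$, Proposition~\ref{prop:hor} therefore gives case (3).
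\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $F\subset\GG^{2n}$ be given by Lemma~\ref{lem:red}(2). It is invariant under $x\mapsto-x$. So are its blow-downs, and its blow-ups at points of the axis. None of these can be a vertical half-space. By Corollary~\ref{cor:cones} they are all horizontal.

(1) Since $\GG^4$ has dimension five, $\de F$ is smooth off the axis. Let $(0,\tau_0)\in\de F$. By Proposition~\ref{prop:mono}(2), in a punctured neighborhood of this point $\de F$ is a smooth graph $\tau=\tau_0+f(x)$, with $|x|^{j-2}|D^jf|\to0$ as $x\to0$. So $f$ extends to a $C^2$ function.

(2) The end $f$ of $\de F$ is even, so $b(f)=0$. Apply Proposition~\ref{prop:hor} with $f_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The solutions $R^{-2}f(Rx)$, $R\ge1$, are locally uniformly bounded. For $x\ne0$ they define minimal Killing graphs in the metric $(2|x|)^{2/d}g$. For such graphs, a bound on the height gives an interior bound on the gradient \cite{DLR}. So every sequence $R\to\infty$ has a subsequence along which they converge smoothly in $\R^d\setminus\{0\}$.

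By Proposition~\ref{prop:mono}(3), the limit is homogeneous of degree two. Its link is a smooth closed $\hat g$-minimal hypersurface with $u\ne0$. By Theorem~\ref{thm:first}, the limit is zero. Thus $f$ is an end, and the theorem follows from Lemma~\ref{lem:ends} and Proposition~\ref{prop:hor}.
\end{proof}

\section{Examples}\label{sec:ex}

All the hypersurfaces listed in Theorems~\ref{thm:A} and~\ref{thm:B} bound entire minimizers, by calibration \cite{BSV,GV}. The examples below show that the bounds on the dimension for $t$-subgraphs cannot be improved.

\subsection*{High dimensions}
Let $K=\{(\xi',\xi'')\in\R^4\times\R^4:|\xi'|<|\xi''|\}$ be the Simons cone, which is calibrated \cite{BDG}. A Euclidean calibration of $\R^{2n}$ lifts to a divergence-free horizontal field on $\HH^n$. So vertical cylinders over $K$ are entire minimizers, as in \cite{BSV}. They are $t$-subgraphs of functions with values $\pm\infty$.

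For $n\ge8$, the set $\{(x_1,\dots,x_8)\in K\}$ is Lagrangian invariant and is not in the list of Theorem~\ref{thm:A}. For $n\ge4$, the set
\[
\{|z_1|^2+|z_2|^2<|z_3|^2+|z_4|^2\}
\]
is circular, and it violates both conclusions of Theorem~\ref{thm:B}.

\subsection*{The first Heisenberg group}
For $n=1$ and every $c\in\R$, the function $f(x)=cx|x|$ is a weak solution of \eqref{eq:pde}, since $f'/\sqrt{f'^2+4x^2}$ is constant. The surfaces $\{t=xy+cx|x|\}$ form a continuum of minimizing cones, of the kind studied in \cite{Ritore}. So Theorems~\ref{thm:A} and~\ref{thm:C} have no analogue in $\HH^1$.

\begin{thebibliography}{99}

\bibitem{Allard} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).

\bibitem{BSV} V. Barone Adesi, F. Serra Cassano, D. Vittone, \emph{The Bernstein problem for intrinsic graphs in Heisenberg groups and calibrations}, Calc. Var. Partial Differential Equations 30 (2007).

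\bibitem{BDG} E. Bombieri, E. De Giorgi, E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969).

\bibitem{CHMY} J.-H. Cheng, J.-F. Hwang, A. Malchiodi, P. Yang, \emph{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 4 (2005).

\bibitem{CM} T. H. Colding, W. P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. 175 (2012).

\bibitem{DLR} M. Dajczer, J. H. de Lira, J. Ripoll, \emph{An interior gradient estimate for the mean curvature equation of Killing graphs and applications}, J. Anal. Math. 129 (2016).

\bibitem{DGN} D. Danielli, N. Garofalo, D. M. Nhieu, \emph{Sub-Riemannian calculus and monotonicity of the perimeter for graphical strips}, Math. Z. 265 (2010).

\bibitem{DGNP} D. Danielli, N. Garofalo, D. M. Nhieu, S. D. Pauls, \emph{The Bernstein problem for embedded surfaces in the Heisenberg group $\HH^1$}, Indiana Univ. Math. J. 59 (2010).

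\bibitem{FM} V. Franceschi, R. Monti, \emph{Isoperimetric problem in $H$-type groups and Grushin spaces}, Rev. Mat. Iberoam. 32 (2016).

\bibitem{GR} M. Galli, M. Ritor\'e, \emph{Area-stationary and stable surfaces of class $C^1$ in the sub-Riemannian Heisenberg group $\HH^1$}, Adv. Math. 285 (2015).

\bibitem{GPV} G. Giovannardi, A. Pinamonti, S. Verzellesi, \emph{Curvature estimates for minimal hypersurfaces in the Heisenberg group}, arXiv:2409.20359.

\bibitem{GV} G. Giovannardi, S. Verzellesi, \emph{The Bernstein problem in higher dimensional Heisenberg groups}, arXiv:2610.13913.

\bibitem{Hormander} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967).

\bibitem{Huisken} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990).

\bibitem{HRR} A. Hurtado, M. Ritor\'e, C. Rosales, \emph{The classification of complete stable area-stationary surfaces in the Heisenberg group $\HH^1$}, Adv. Math. 224 (2010).

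\bibitem{LM} R. B. Lockhart, R. C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985).

\bibitem{NSC} S. Nicolussi, F. Serra Cassano, \emph{The Bernstein problem for Lipschitz intrinsic graphs in the Heisenberg group}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1809.04586.

\bibitem{NSV} S. Nicolussi Golo, F. Serra Cassano, M. Vedovato, \emph{The Bernstein problem for Sobolev intrinsic graphs in the Heisenberg group}, arXiv:2508.13717.

\bibitem{Ritore} M. Ritor\'e, \emph{Examples of area-minimizing surfaces in the sub-Riemannian Heisenberg group $\HH^1$ with low regularity}, Calc. Var. Partial Differential Equations 34 (2009).

\bibitem{RR} M. Ritor\'e, C. Rosales, \emph{Rotationally invariant hypersurfaces with constant mean curvature in the Heisenberg group $\HH^n$}, J. Geom. Anal. 16 (2006).

\bibitem{SSY} R. Schoen, L. Simon, S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. 134 (1975).

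\bibitem{SimonGMT} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{SimonIso} L. Simon, \emph{Isolated singularities of extrema of geometric variational problems}, in Lecture Notes in Math. 1161, Springer, 1985.

\bibitem{SS} L. Simon, B. Solomon, \emph{Minimal hypersurfaces asymptotic to quadratic cones in $\R^{n+1}$}, Invent. Math. 86 (1986).

\bibitem{Simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968).

\bibitem{Young} R. Young, \emph{Area-minimizing ruled graphs and the Bernstein problem in the Heisenberg group}, arXiv:2105.08890.

\end{thebibliography}
\end{document}
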